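\documentclass[11pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\St}{St}
\newcommand{\DD}{\mathcal{D}_\ell}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\title[Long commutators of maximal order]{Bounds for groups with finitely many long commutators of maximal order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a locally residually finite group with exactly $m$ commutators $[x_1,\dots,x_\ell]$ of maximal order $n$. We prove the following.\medskip

\noindent If $4\nmid n$, then $G$ has a normal subgroup $M$ of $(m,\ell)$-bounded index such that $\gamma_\ell(M)$ has $m$-bounded order (Theorem \ref{thm:main}). If in addition $G$ has $r$ generators, then $\gamma_\ell(G)$ has $(m,\ell,r)$-bounded order. For odd $n$ one can take $M$ of index at most $m!$ (Theorem \ref{thm:odd}).\medskip

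\noindent The hypothesis $4\nmid n$ cannot be removed from the first statement. For each $\ell\ge3$ there is a locally finite soluble group with finitely many commutators of length $\ell$ of maximal order which is not virtually nilpotent (Theorem \ref{thm:example}).
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Cocke and Venkataraman \cite{CV} bounds the order of a group in terms of the number of its elements of maximal order. Longobardi, Maj, Shumyatsky and Traustason \cite{LMST} considered the same problem for commutators. Under additional hypotheses they found a subgroup of bounded index whose derived subgroup has bounded order. De las Heras, Di Concilio and Shumyatsky \cite{HDS} then turned to \emph{commutators of length $\ell$}, that is, left-normed commutators $[x_1,\dots,x_\ell]$.

We fix $\ell\ge2$ and call a quantity $(a,b,\dots)$-bounded if it has a finite upper bound depending on $a,b,\dots$ alone. The terms of the lower and upper central series of $G$ are denoted by $\gamma_i(G)$ and $Z_i(G)$.

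Suppose that $G$ has $m<\infty$ commutators of length $\ell$ of maximal order $n$. By \cite[Theorem 1.1]{HDS}, if $G$ is residually finite, then $\gamma_\ell(M)=1$ for some subgroup $M$ of finite index, and $\gamma_\ell(G)$ is finite when $G$ is also finitely generated. For an $r$-generator group, \cite[Theorem 1.2]{HDS} bounds $|G:M|$ and $|\gamma_\ell(G)|$ in terms of $m,\ell,r$ in three cases: $n$ is a prime power, $n$ is odd with two prime divisors, or $G$ is nilpotent. The authors ask whether such bounds exist in general, and whether their first theorem needs residual finiteness.

Our main result allows $n$ to have any number of prime divisors, and its bounds do not involve the number of generators.

\begin{theorem}\label{thm:main}
Let $G$ be a locally residually finite group with $m$ commutators of length $\ell$ of maximal order $n$. If $4\nmid n$, then $G$ has a normal subgroup $M$ of $(m,\ell)$-bounded index such that $\gamma_\ell(M)$ has $m$-bounded order and $\gamma_{\ell+1}(M)=1$.
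\end{theorem}

This answers the question about bounds whenever $4\nmid n$.

\begin{corollary}\label{cor:fg}
Let $G$ be an $r$-generator residually finite group with $m$ commutators of length $\ell$ of maximal order $n$, where $4\nmid n$. Then $|G:Z_{\ell-1}(G)|$ and $|\gamma_\ell(G)|$ are $(m,\ell,r)$-bounded. In particular, $\gamma_\ell(M)=1$ for a subgroup $M$ of $(m,\ell,r)$-bounded index.
\end{corollary}

For odd $n$ the subgroup in Theorem \ref{thm:main} can be named, and the dependence on $\ell$ disappears too.

\begin{theorem}\label{thm:odd}
Let $G$ be a locally residually finite group with $m$ commutators of length $\ell$ of maximal order $n$, and let $D$ be the subgroup they generate. If $n$ is odd, then $\gamma_\ell(C_G(D))\le D$. Thus Theorem \ref{thm:main} holds with $M=C_G(D)$, which has index at most $m!$.
\end{theorem}

Some restriction on $n$ is unavoidable in Theorem \ref{thm:main}, even for finite groups.

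\begin{theorem}\label{thm:example}
Let $\ell\ge3$ and $n=4\cdot3\cdot7\cdot13\cdot19$. Among the locally finite soluble groups with at most $4^3\cdot3\cdot7\cdot13\cdot19^{\ell-2}$ commutators of length $\ell$ of maximal order $n$ there are:
\begin{enumerate}[(i)]
\item a group which is not virtually nilpotent;
\item for every $i$, a finite group in which $|\gamma_\ell(M)|>i$ for all subgroups $M$ of index at most $i$.
\end{enumerate}
\end{theorem}

By (i), the first assertion of \cite[Theorem 1.1]{HDS} fails without residual finiteness, even if one only asks for a nilpotent subgroup of finite index. We have not settled whether Corollary \ref{cor:fg} holds when $4\mid n$, or whether it holds without residual finiteness. In particular, it does not supersede \cite[Theorem 1.2]{HDS}, which has no residual hypothesis and includes the powers of $2$.

Two ideas are taken from \cite{HDS}: induction along the initial segments of a commutator of maximal order (Proposition 3.3 there), and the comparison of two commutators $dh$ and $dh^{-1}$ (Proposition 4.2 there). We combine them with the structure of the generalised Fitting subgroup and with counting arguments. The classification of finite simple groups enters through \cite{Jo} and \cite{FKS}.

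Section 2 contains auxiliary results. Theorems \ref{thm:main}, \ref{thm:odd} and \ref{thm:example} are proved in Sections 3, 4 and 5.

\section{Preliminaries}

As in \cite{HDS}, $\DD$ is the set of commutators of length $\ell$ of maximal order $n$ in $G$, and $D=\langle\DD\rangle$. A tuple $(x_1,\dots,x_\ell)$ is called \emph{maximal} if $[x_1,\dots,x_\ell]\in\DD$. We use $[x,y]=x^{-1}x^y$ and write $g_p$ for the $p$-part of an element $g$ of finite order. For a finite group $C$, the symbols $F(C)$, $E(C)$, $Z_\infty(C)$ and $\gamma_\infty(C)$ denote the Fitting subgroup, the layer, the hypercentre and the nilpotent residual. Standard facts on these subgroups and on coprime action can be found in \cite{Is}.

The first lemma combines Dicman's Lemma with \cite[Propositions 3.1 and 3.2]{HDS}, the latter of which rests on \cite{GS}.

\begin{lemma}\label{lem:known}
If $G$ is locally residually finite and $|\DD|=m$, then $n$ and $|D|$ are $m$-bounded. Moreover, $|G:C_G(D)|\le m!$.
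\end{lemma}

For $\by=(y_1,\dots,y_s)\in G^s$ put $[g,\by]=[g,y_1,\dots,y_s]$, which means $g$ if $s=0$. For $N\le G$ put $\by N=y_1N\times\dots\times y_sN$, and let $[g,\by N]$ be the \emph{set} of all $[g,\bz]$ with $\bz\in\by N$.

A permutation of $G^s$ is \emph{$N$-triangular} if it conjugates each entry by an element of $N$ that depends only on the preceding entries. These permutations form a group. If $G$ is finite and $N$ is a $p$-group, it is a $p$-group, because forgetting the last entry gives a homomorphism whose kernel is a quotient of a direct power of $N$. We need the following sharper form of \cite[Lemma 2.2]{HDS} and \cite[Lemma 2.8]{HM}.

\begin{lemma}\label{lem:expand}
Let $a\in G$ and $N=\langle a\rangle^G$. There is an $N$-triangular permutation $\rho_a$ of $G^s$ such that, for all $g\in G$ and $\by\in G^s$,
\[
[ga,\by]=[g,\rho_a(\by)]^t\,[a,\by]\quad\text{for some }t\in N.
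\]
\end{lemma}
\begin{proof}
Put $a_i=[a,y_1,\dots,y_i]$. Suppose that $[ga,y_1,\dots,y_i]=g_i^{t}a_i$, where $t\in N$ depends only on $a,y_1,\dots,y_i$. Then
\[
[g_i^ta_i,y_{i+1}]=[g_i,y_{i+1}^{t^{-1}}]^{ta_i}\,a_{i+1},
\]
and the lemma follows by induction.
\end{proof}

Taking $a=[x_1,x_2]$ and $g=[x_2,x_1]$, we see that
\begin{equation}\label{eq:swap}
\text{the second entry of a maximal tuple is the first entry of one.}
\end{equation}

For a subset $X$ of a finite group $G$, let $\St(X)$ be the intersection of the centralisers of the chief factors of $G$ lying in $\langle X\rangle^G$. If $C\trianglelefteq G$ and $X\subseteq C$, then $C\le\St(X)$ if and only if $X\subseteq Z_\infty(C)$.

\begin{lemma}\label{lem:hyper}
Let $G$ be finite, $C\trianglelefteq G$, $Z=Z_\infty(C)$ and $N=\gamma_\infty(C)$. Let $P$ be a Sylow $p$-subgroup of $C$.
\begin{enumerate}[(i)]
\item If $C\le\St(u)$ and $A=\langle u\rangle^GZ$, then $[A,C]\le Z$, $A$ normalises $P$, $[A,O^p(C)]\le O_{p'}(Z)$ and $[A,N]=1$.
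\item $G=N_G(P)N$.
\item If $U\trianglelefteq C$ centralises $E(C)$ and $F(C)/Z$, then $U\le F(C)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Since $\langle u\rangle^G\cap C\le Z$, we have $[A,C]\le Z$. Also $P$ centralises $O_{p'}(Z)$, so $[a,c^j]\equiv[a,c]^j$ modulo $O_p(Z)$ for $a\in A$ and $c\in P$. Hence $[A,P]\le O_p(Z)\le P$. This holds for all Sylow subgroups of $C$, and $N=\bigcap_pO^p(C)$, so the other assertions follow.

(ii) Apply the Frattini argument to $PN\trianglelefteq G$.

(iii) Put $F^*=F(C)E(C)$. Then $[F^*,U]\le Z$, so $[F^*,U,\dots,U]=1$ with, say, $j$ copies of $U$. Thus $\gamma_j(U)\le C_C(F^*)\le F^*$ and $\gamma_{2j}(U)=1$.
\end{proof}

The next two lemmas are in the spirit of the theory of probabilistically nilpotent groups (compare \cite{Sh}).

\begin{lemma}\label{lem:average}
Let $G$ be finite and $H\le G$. For $y\in H$ let $N_y\trianglelefteq G$, where $N_1=1$, $N_{y^{-1}}=N_y$ and $N_{yz}\le N_yN_z$. Suppose that $|G:\St(N_y)|\le b$ for at least $\varepsilon|H|$ elements $y$, where $\varepsilon>0$. Then $H$ has a subgroup $H_1$ of index at most $1/\varepsilon$ such that, for $W=\prod_{y\in H_1}N_y$, the index $|G:\St(W)|$ is $(b,\varepsilon)$-bounded.
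\end{lemma}
\begin{proof}
For $N\trianglelefteq G$ let $\mathcal C(N)$ be the set of centralisers of the chief factors of $G$ in $N$. By the Jordan--H\"older theorem, $\mathcal C(NN')=\mathcal C(N)\cup\mathcal C(N')$.

Let $S=\{y\in H: |G:\St(N_y)|\le b\}$ and $H_1=\langle S\rangle$. Then $1\in S=S^{-1}$. If $g_i\in S^{3i}\setminus S^{3i-1}$, the sets $g_iS$ are pairwise disjoint, so $H_1=S^j$ for an $\varepsilon$-bounded $j$. Hence $|G:\St(N_y)|\le b^j$ for all $y\in H_1$.

Write $\St(W)=K_1\cap\dots\cap K_t$ with $K_i\in\mathcal C(W)$ and $t$ minimal. For each $i$, the elements $y\in H_1$ with $K_i\notin\mathcal C(N_y)$ form a proper subgroup. Therefore $|G:K_i|\le b^j$, and some $\mathcal C(N_y)$ contains at least $t/2$ of the $K_i$. By the minimality of $t$, their intersection has index at least $2^{t/2}$. So $2^{t/2}\le b^j$, and $|G:\St(W)|\le b^{jt}$ is bounded.
\end{proof}

\begin{lemma}\label{lem:prob}
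Let $X$ be a subset of a finite group $G$, and let $\varepsilon>0$. If at least $\varepsilon|G|^s$ tuples $\by\in G^s$ satisfy $[x,\by]=1$ for all $x\in X$, then $|G:\St(X)|$ is $(s,\varepsilon)$-bounded.
\end{lemma}
\begin{proof}
The case $s=0$ is trivial. For $s>0$ let $N_y$ be the normal closure of $\{[x,y]:x\in X\}$. At least $\varepsilon|G|/2$ elements $y$ occur as the first entry of at least $\varepsilon|G|^{s-1}/2$ of the given tuples. For these, $|G:\St(N_y)|$ is bounded by induction. Take $H_1$ and $W$ from Lemma \ref{lem:average}, with $H=G$. The normal core of $H_1$ centralises $\langle X\rangle^G$ modulo $W$, so its intersection with $\St(W)$ lies in $\St(X)$.
\end{proof}

\begin{lemma}\label{lem:laws}
Let $\lambda$ be a non-trivial group law.
\begin{enumerate}[(i)]
\item Only finitely many non-abelian finite simple groups satisfy $\lambda$.
\item If a permutation group satisfies $\lambda$ and is generated by elements moving at most $b$ points each, then its orbits have $(\lambda,b)$-bounded size.
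\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is the theorem of Jones \cite{Jo} together with the classification. For (ii) we use the theorem of P.~M.~Neumann \cite{Ne} that a transitive group of finitary permutations of an infinite set satisfies no non-trivial law. If the orbit of $\omega$ has more than $t$ points, we can choose generators $g_1,\dots,g_t$ successively so that, for each $j\le t$, the words of length at most $j$ in $g_1,\dots,g_j$ send $\omega$ to more than $j$ points. So if (ii) were false, an ultraproduct would contain permutations $g_1,g_2,\dots$, each moving at most $b$ points, which generate a group that satisfies $\lambda$ and has an infinite orbit. The action on this orbit contradicts Neumann's theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Until the proof of the theorem itself, $G$ is finite, $|\DD|=m$, $n>1$ and $4\nmid n$. ``Bounded'' means $(m,\ell)$-bounded. Note that $G$ satisfies the law $[x_1,\dots,x_\ell]^{n!}=1$.

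Call an element \emph{full} if its order is divisible by $n$. A full commutator of length $\ell$ belongs to $\DD$. If $p^\alpha>1$ is the largest power of the prime $p$ dividing $n$, put
\[
\beta_p(g)=(g_p)^{p^{\alpha-1}}.
\]
Then $g$ is full if and only if $\beta_p(g)\ne1$ for all $p\mid n$, and $\beta_p(gh)=\beta_p(g)\beta_p(h)$ whenever $g$ and $h$ commute.

Let $d\in\DD$ and let $P$ be a $p$-subgroup centralising $D$. All elements of $dP$ have the same $p'$-part $d_{p'}$. So they are all full if $p\nmid n$, and otherwise their fullness is decided by $\beta_p$ alone. As $4\nmid n$,
\begin{equation}\label{eq:two}
\text{if $p=2$, every element of $dP$ is full or equal to $d_{2'}$.}
\end{equation}
In particular, for $p=2$ all commutators of length $\ell$ in $dP$ lie in $D$.

\begin{lemma}\label{lem:half}
Let $P$ be a $p$-subgroup centralising $D$, and let $u,v,y_1,\dots,y_s$ normalise $P$. Suppose that $d=[u,\by]\in\DD$ and $[u,\by P]\subseteq D$. Then the set $[u[v,c],\by P]$ contains a full element for at least half of the elements $c\in P$, and for all of them if $p\nmid n$.
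\end{lemma}
\begin{proof}
We work in $N_G(P)$. The sets in question lie in $dP$, so we may assume that $p\mid n$. Call $c$ \emph{dead} if its set has no full element. Below, $\bz$ ranges over $\by P$, which is invariant under $P$-triangular permutations.

Let $p=2$, and let $c_1,c_2$ be dead. Put $c=c_2c_1^{-1}$, so that $u[v,c_2]=u[v,c_1]\cdot[v,c]^{c_1}$. By \eqref{eq:two} and Lemma \ref{lem:expand}, $d_{2'}=d_{2'}\,[[v,c]^{c_1},\bz]$ for all $\bz$. Hence $[v,c,\bz]=1$ for all $\bz$, and Lemma \ref{lem:expand} shows that $d\in[u[v,c],\by P]$. So $c$ is not dead. Fixing $c_1$ and varying $c_2$, we see that at most half of the elements are dead.

Let $p$ be odd. It suffices to show that $c$ and $c^{-1}$ cannot both be dead. Suppose they are, and put $a=[v,c]$ and $\theta(\bz)=\beta_p([u,\bz])\in D$. Lemma \ref{lem:expand}, applied to $u=ua\cdot a^{-1}$, shows that $[u,\bz][a^{-1},\bz]^{-1}$ is not full. The two factors commute, so
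\[
\beta_p([a^{-1},\bz])=\theta(\bz).
\]
We do the same for $c^{-1}$ and conjugate by $c$. Since $[c^{-1},v]^c=a$, this gives
\[
\beta_p([a,\bz^c])=\theta(\bz).
\]
By Lemma \ref{lem:expand}, $[a^{-1},\rho_a(\bz^c)]$ is conjugate under $P$ to $[a,\bz^c]^{-1}$. Therefore $\theta(\rho_a(\bz^c))=\theta(\bz)^{-1}$. The permutation $\bz\mapsto\rho_a(\bz^c)$ is $P$-triangular, so it has odd order. Iterating it yields $\theta(\bz)=\theta(\bz)^{-1}$. This is impossible, as $\theta(\by)$ has order $p$.
\end{proof}

\begin{lemma}\label{lem:p}
Let $P$ be a $p$-subgroup centralising $D$, and let $w$ be a commutator of length $\ell-s\ge1$. Suppose that $w,y_1,\dots,y_s$ normalise $P$ and $[w,\by]\in\DD$. Then $[w,\by P]\subseteq D$, and $[w,\bz]\in\DD$ for a proportion at least $2^{-s}$ of the tuples $\bz\in\by P$.
\end{lemma}
\begin{proof}
We use induction on $s$, the case $s=0$ being trivial. Put $u=[w,y_1]$, $v=w^{y_1}$ and $\by'=(y_2,\dots,y_s)$, so that $[w,y_1c]=u[v,c]$. By induction $[u,\by'P]\subseteq D$. By Lemma \ref{lem:half}, the inductive hypothesis applies to $u[v,c]$ and some tuple in $\by'P$ for at least half of the $c\in P$. This gives the proportion.

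For the inclusion we may assume that $p$ is odd, by \eqref{eq:two}. By Lemma \ref{lem:expand}, the set $K=\{a\in P:[a,\by'P]\subseteq D\}$ is a normal subgroup of $P$, and $[u[v,c],\by'P]\subseteq D$ if and only if $[v,c]\in K$. The elements $c\in P$ with this property form a subgroup. It has index at most $2$, so it equals $P$.
\end{proof}

\begin{proposition}\label{prop:fitting}
Let $F$ be a nilpotent normal subgroup of $G$ centralising $D$. Then $[x_1,(x_2,\dots,x_\ell)F]\subseteq D$ for every maximal tuple $(x_1,\dots,x_\ell)$, and $\gamma_\ell(F)\le D$.
\end{proposition}
\begin{proof}
Put $d=[x_1,\dots,x_\ell]$. For $c_i\in F$ write $[x_1,x_2c_2,\dots,x_\ell c_\ell]=dh$, where $h\in F$. Replacing each $c_i$ by its $p$-part replaces $h$ by $h_p$. So $h_p\in D$ for every $p$ by Lemma \ref{lem:p}, and the first assertion holds.

Now let $P=O_p(F)$, and define normal subgroups $W_i$ by $W_0=D$ and $W_{i+1}/W_i=C_{G/W_i}(P)$. An element that commutes with a whole coset of $P$ centralises $P$. Applying this to the entries of $\by$ from last to first, we see that $[g,\by P]\subseteq D$ with $\by\in G^{\ell-1}$ implies $g\in W_{\ell-1}$. So $W_{\ell-1}$ contains the first entry of each maximal tuple and, by \eqref{eq:swap}, the second one too.

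If $p$ is odd, Lemma \ref{lem:half} with $u=[x_1,x_2]$ and $v=x_1^{x_2}$ gives $x_2c\in W_{\ell-1}$ for at least half of the $c\in P$. If $p=2$, then \eqref{eq:two} gives $x_1c\in W_{\ell-1}$ for all $c\in P$. In both cases $P\le W_{\ell-1}$, whence $\gamma_\ell(P)\le D$.
\end{proof}

It remains to bound the index of the Fitting subgroup. We need two more lemmas.

\begin{lemma}\label{lem:density}
Let $u$ be a commutator of length $\ell-s\ge1$, and let $d=[u,\bx]\in\DD$, where $\bx\in G^s$. If $C\trianglelefteq G$ and $C\le\St(u)\cap C_G(D)$, then $[u,\by]\in\DD$ for a proportion at least $2^{-\ell n}$ of the tuples $\by\in\bx C$.
\end{lemma}
\begin{proof}
We use Lemma \ref{lem:hyper} and its notation. For $\by\in\bx C$ we have $[u,\by]\in dZ$, and the event $\beta_p([u,\by])\ne1$ depends only on $\by$ modulo $O^p(C)$. Since $C/N\cong\prod_pC/O^p(C)$, these events are independent for different primes $p\mid n$. Given a Sylow $p$-subgroup $P$ of $C$, choose $\bx'\in\bx N$ with entries in $N_G(P)$. Then $[u,\bx']=d$, the element $u$ normalises $P$, and $P$ maps onto $C/O^p(C)$. By Lemma \ref{lem:p}, the event for $p$ has probability at least $2^{-s}$.
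\end{proof}

\begin{lemma}\label{lem:ramsey}
Let $d\in\DD$, let $f_1,\dots,f_t\in C_G(D)$ be distinct, and put $g_{ij}=f_if_j^{-1}$. Suppose that every $dg_{ij}$ is a commutator of length $\ell$. Suppose also that the group $Y$ generated by the $g_{ij}$ is nilpotent, and that its Sylow $p$-subgroup has class at most $2$ for all odd $p\mid n$ with at most one exception. Then $t$ is bounded.
\end{lemma}
\begin{proof}
As $|D|$ is bounded, we may assume that the $f_i$ are distinct modulo $D$. Then $dg_{ij}$ is not full for $i\ne j$. So there is a prime $p=p(i,j)$ dividing $n$ with $\beta_p(g_{ij})=z_p$, where $z_p=\beta_p(d)^{-1}$ has order $p$ and centralises $Y$. If $t$ is large, Ramsey's theorem gives $i<j<k$ with
\[
p(i,j)=p(j,k)=p(i,k)=p,\qquad p(j,i)=p(k,j)=p(k,i)=q.
\]
If $p=2$, then $\beta_p(g)=g_2$ is a homomorphism on $Y$. If $p$ is odd and not exceptional, we use the fact that $(xy)^e=x^ey^e$ in a group of class at most $2$ when $e$ is odd and $x^e$ is central. In both cases $g_{ik}=g_{ij}g_{jk}$ gives $z_p=z_p^2$, which is false. So $p$ is the exceptional odd prime, and by symmetry so is $q$. Now $g_{ji}=g_{ij}^{-1}$ gives $z_p=z_p^{-1}$, again a contradiction.
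\end{proof}

The following proposition is the main step.

\begin{proposition}\label{prop:main}
If $(x_1,\dots,x_\ell)$ is maximal and $1\le k\le\ell$, then $\St([x_1,\dots,x_k])$ has bounded index in $G$.
\end{proposition}
\begin{proof}
For $k=\ell$ this subgroup contains $C_G(D)$. Let $k<\ell$ and argue by reverse induction. Put $s=\ell-k-1$ and
\begin{equation}\label{eq:setup}
\begin{aligned}
u&=[x_1,\dots,x_{k+1}],& v&=[x_1,\dots,x_k]^{x_{k+1}},\\
\bx&=(x_{k+2},\dots,x_\ell),& L&=\langle v\rangle^G.
\end{aligned}
\end{equation}
Then $u[v,c]=[x_1,\dots,x_k,x_{k+1}c]$ for all $c\in G$, and we have to bound $|G:\St(v)|$.

By induction, $\St(u)\cap C_G(D)$ contains a normal subgroup $C$ of $G$ of bounded index. Write $Z$, $N$, $F$, $E$ for $Z_\infty(C)$, $\gamma_\infty(C)$, $F(C)$, $E(C)$. Call $\by\in\bx C$ \emph{good} if $[u,\by]\in\DD$. By Lemma \ref{lem:density}, the proportion of good tuples is at least $\varepsilon=2^{-\ell n}$. By Lemma \ref{lem:hyper}(i), $[u,\by]$ depends only on $\by$ modulo $N$.

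\medskip\noindent\emph{Step 1: identities.}
For $c\in C$ and $\by\in\bx C$ put
\[
f_\by(c)=[c,v,\by],\qquad \pi_c(\by)=\rho_{[c,v]}(\by)^{c^{-1}}.
\]
The map $\pi_c$ permutes $\bx C$ and is trivial modulo $\langle c\rangle^G$. Lemma \ref{lem:expand}, applied to $u=u[v,c]\cdot[c,v]$, shows that
\begin{equation}\label{eq:a}
[u,\by]\,f_\by(c)^{-1}\text{ is conjugate to }[u[v,c],\rho_{[c,v]}(\by)].
\end{equation}
Applied to $[c',v]=[c'c^{-1},v]^c\cdot[c,v]$, where $c'\in C$, it shows that
\begin{equation}\label{eq:b}
f_\by(c')f_\by(c)^{-1}\text{ is conjugate under $C$ to }f_{\pi_c(\by)}(c'c^{-1}).
\end{equation}
Since $C$ centralises $D$, it follows that whenever $\pi_c(\by)$ is good,
\begin{equation}\label{eq:c}
[u,\pi_c(\by)]\,f_\by(c)f_\by(c')^{-1}\text{ is a commutator of length $\ell$.}
\end{equation}

\medskip\noindent\emph{Step 2: the Fitting subgroup.}
Let $X$ consist of the elements $[c,v]$ such that either $c\in F$, or $c\in N$ and $[c,v]\in O_p(C)$ for some odd prime $p$. We show that we may assume
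\begin{equation}\label{eq:X}
X\subseteq Z.
\end{equation}
Let $\by$ be good and $d=[u,\by]$. For $c$ of the first kind, \eqref{eq:a} and Proposition \ref{prop:fitting} give $f_\by(c)\in D$. For $c$ of the second kind, $h=f_\by(c)$ lies in $O_p(C)$. Both $dh^{-1}$ and $dh$ are commutators of length $\ell$, by \eqref{eq:a} and by \eqref{eq:c} with $c'=1$. As $p$ is odd, one of them is full, so again $h\in D$.

Now Lemma \ref{lem:prob}, applied in $G/D$, shows that $C\cap\St(X)$ has bounded index. Replace $C$ by this subgroup. The set $X$ can only shrink, so \eqref{eq:X} holds.

In particular, $L$ centralises $F/Z$. Put $U=[C,L]$. By Lemma \ref{lem:hyper}(iii),
\begin{equation}\label{eq:U}
C_U(E)\le F.
\end{equation}

\medskip\noindent\emph{Step 3: the layer.}
The group $\bar E=E/Z(E)$ is a direct product of simple groups, which have bounded order by Lemma \ref{lem:laws}(i). Recall that $C_G(\bar E)=C_G(E)$. The \emph{support} of $g\in G$ is the set of simple factors of $\bar E$ that $g$ does not centralise. Elements with disjoint supports commute modulo $C_G(E)$. For a tuple $\by$, let $\Gamma(\by)$ be the set of products $y_{i_1}\cdots y_{i_j}$ with $j\ge0$ and $i_1<\dots<i_j$. It has at most $2^s$ elements.

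We claim that the support $\{S_1,\dots,S_t\}$ of $v$ has bounded size. Choose $c_i\in E$ whose image lies in $S_i$ and is not centralised by $v$. If $1\ne b\in\bar E$ and $y\in G$, then $[b,ye]=1$ for at most half of the $e\in E$. By averaging, there is $\by\in\bx E$ such that at least $2^{-s}t$ of the elements $f_\by(c_i)$ have non-trivial image in $\bar E$.

The image of $f_\by(c_i)$ lies in the product of the factors in the set $\{S_i^\gamma,S_i^{v\gamma}:\gamma\in\Gamma(\by)\}$. Each of these $t$ sets meets at most $4^{s+1}$ of them. Choosing disjoint ones, we find at least $2^{-s}4^{-s-1}t$ indices for which the $f_\by(c_i)$ are distinct and commute. Since $E\le N$, we have $[u,\pi_{c_i}(\by)]=[u,\bx]$. The claim follows from \eqref{eq:c} and Lemma \ref{lem:ramsey}.

By Lemma \ref{lem:laws}(ii), the orbits of $L$ on the simple factors therefore have bounded size.

\medskip\noindent\emph{Step 4: few values.}
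Fix a prime $q\mid n$. Let $K=K_q$ be the set of elements of $C$ that lie in $O^p(C)$ for all primes $p\ne q$ dividing $n$. Then $K\trianglelefteq G$, and for such $p$ the $p$-elements of $K$ lie in $N$. We claim that for every $\by\in\bx C$ the map $f_\by$ takes boundedly many values on
\[
K(\by)=\{c\in K:\pi_c(\by)\text{ is good}\}.
\]

Let $c_1,\dots,c_t\in K(\by)$ give distinct values $f_i=f_\by(c_i)\in U\cap K$. We may pass to subfamilies, provided their size tends to infinity with $t$ for fixed $m$ and $\ell$. So assume that $[u,\pi_{c_i}(\by)]$ does not depend on $i$. The element $f_i$ lies in the subgroup generated by
\[
V_i=\{v^\gamma,v^{c_i\gamma}:\gamma\in\Gamma(\by)\}.
\]
Let $\Sigma_i$ be the union of the $L$-orbits that meet the support of some element of $V_i$. By Step 3 it has bounded size. By the sunflower lemma \cite{ER}, we may assume that $\Sigma_i\cap\Sigma_j$ is the same set $\Sigma$ for all $i\ne j$. We may further assume that all $f_i$ induce the same automorphism on the product of the factors in $\Sigma$, and that $t\ge4$.

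Put $g_{ij}=f_if_j^{-1}$, and let $Y\le U\cap K$ be generated by these elements. The support of $g_{ij}$ lies in $(\Sigma_i\cup\Sigma_j)\setminus\Sigma$, and $Y$ induces a cyclic group on the product of the factors in each $\Sigma_i\setminus\Sigma$. Hence $Y'\le C_U(E)\le F$, and so $\gamma_3(Y)\le Z$. In particular, $Y$ is nilpotent.

Let $p\ne q$ be an odd prime dividing $n$, and let $h_{ij}\in N$ be the $p$-part of $g_{ij}$. Take $a\in V_\mu$ with $\mu\ne i,j$. Then $h_{ij}$ and $a$ have disjoint supports, so $[h_{ij},a]\in F$ by \eqref{eq:U}. The group $\langle h_{ij}\rangle F$ is nilpotent, because $h_{ij}$ centralises $F/Z$, and it contains the $p$-elements $h_{ij}$ and $h_{ij}^a$. Thus $[h_{ij},a]\in O_p(C)$. As $a$ is conjugate to $v$, \eqref{eq:X} gives $[h_{ij},a]\in Z$.

It follows that $h_{ij}$ and $h_{\mu\nu}$ commute modulo $Z$ when $i,j,\mu,\nu$ are distinct. We have $h_{i\mu}h_{\mu\nu}=h_{i\nu}$, and commutators in $Y$ are bilinear modulo $Z$. Hence
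\[
[h_{ij},h_{i\mu}]\equiv[h_{ij},h_{i\nu}]\equiv[h_{i\mu},h_{i\nu}]\equiv[h_{i\mu},h_{ij}]\pmod Z.
\]
As $p$ is odd, $[h_{ij},h_{i\mu}]\in Z$. So the Sylow $p$-subgroup of $Y$ is abelian modulo $Z$. It lies in $N$, which centralises $Z$, and therefore has class at most $2$. By \eqref{eq:c} and Lemma \ref{lem:ramsey}, $t$ is bounded.

\medskip\noindent\emph{Step 5: conclusion.}
Let $B$ be the bound from Step 4. Choose $\by\in\bx C$ and $c,c'\in K$ independently and uniformly. The mean of $|K(\by)|/|K|$ is at least $\varepsilon$. By the Cauchy--Schwarz inequality, $f_\by(c)=f_\by(c')$ with probability at least $\delta=\varepsilon^2/B$. The pair $(\pi_c(\by),c'c^{-1})$ is uniformly distributed, so \eqref{eq:b} shows that $[c,v,\by]=1$ with probability at least $\delta$.

Thus, for at least $\delta|K|/2$ elements $c\in K$, the equation $[c,v,\by]=1$ holds for a proportion at least $\delta/2$ of the $\by\in\bx C$. For these $c$ the index of $\St([c,v])$ is bounded, by Lemma \ref{lem:prob}. Apply Lemma \ref{lem:average} with $H=K$ and $N_c=\langle[c,v]\rangle^G$. It gives $W_q\trianglelefteq G$ such that $\St(W_q)$ has bounded index and $v$ has boundedly many $K_q$-conjugates modulo $W_q$.

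Put $W=\prod_{q\mid n}W_q$. Since $C$ is the product of the normal subgroups $K_q$, the element $v$ has boundedly many conjugates in $G/W$. So $C_G(LW/W)\cap\St(W)$ has bounded index, and this subgroup lies in $\St(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $n>1$. By Lemma \ref{lem:known}, it suffices to find $M\trianglelefteq G$ of bounded index with $[M,D]=1$ and $\gamma_\ell(M)\le D$.

First let $G$ be finite, and take a maximal tuple $(x_1,\dots,x_\ell)$. Apply Proposition \ref{prop:main} with $k=1$, and then Lemma \ref{lem:density} with $u=x_1$. They show that the proportion of elements $y\in G$ occurring as the second entry of a maximal tuple is bounded away from zero. For each such $y$ the index of $\St(y)$ is bounded, by \eqref{eq:swap} and Proposition \ref{prop:main}. Lemma \ref{lem:average}, with $N_y=\langle y\rangle^G$, now gives $W\trianglelefteq G$ such that both $W$ and $\St(W)$ have bounded index. The subgroup $M=W\cap\St(W)\cap C_G(D)$ is nilpotent, so $\gamma_\ell(M)\le D$ by Proposition \ref{prop:fitting}. Let $b=b(m,\ell)$ be the resulting bound for $|G:M|$.

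In general, let $H\le G$ be a finitely generated subgroup in which every element of $\DD$ is a commutator of length $\ell$. Consider the normal subgroups $R$ of finite index in $H$ with $R\cap D=1$. The commutators of length $\ell$ of maximal order in $H/R$ are exactly the images of the elements of $\DD$. So $H$ has a normal subgroup $M$ of index at most $b$ with $[M,D]\le R$ and $\gamma_\ell(M)\le DR$. As $H$ has only finitely many subgroups of index at most $b$, a single $M$ works for all $R$. Since $H$ is residually finite and $D$ is finite, $[M,D]=1$ and $\gamma_\ell(M)\le D$.

The finite non-empty sets of such subgroups $M$, one set for each $H$, form an inverse system under intersection. The union of a compatible family is the required subgroup of $G$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fg}]
We adapt the proof of \cite[Proposition 3.4]{HDS}. Let $\Phi$ be a free group of rank $r$ mapping onto $G$, and let $\Phi_0$ be the preimage of the subgroup from Theorem \ref{thm:main}. Let $\tilde G$ be the largest quotient of $\Phi/\gamma_{\ell+1}(\Phi_0)$ satisfying the law $[x_1,\dots,x_\ell]^{n!}=1$. Then $\tilde G$ maps onto $G$, and for given $m,\ell,r$ there are only finitely many possibilities for $\tilde G$. Each is finitely generated and virtually nilpotent, so it has a torsion-free normal subgroup $T$ of finite index. A commutator of length $\ell$ with first entry in $T$ is a torsion element of $T$, so $T\le Z_{\ell-1}(\tilde G)$. This bounds $|G:Z_{\ell-1}(G)|$. By Baer's theorem \cite[14.5.1]{Ro}, $\gamma_\ell(\tilde G)$ is finite, which bounds $|\gamma_\ell(G)|$.
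\end{proof}

\section{Proof of Theorem \ref{thm:odd}}

We use two further known facts. The first is that every non-abelian finite simple group has a conjugacy class of involutions invariant under all automorphisms \cite[Lemma 12.1]{FKS}. The second is Baer's trick (see \cite[Chapter 4]{Is}): a nilpotent group of odd order and class at most $2$ becomes an abelian group under $x+y=x^{1/2}yx^{1/2}$. Powers become multiples, and automorphisms are additive.

\begin{proof}[Proof of Theorem \ref{thm:odd}]
Passing to the quotients $H/R$ used in the proof of Theorem \ref{thm:main}, we may assume that $G$ is finite. We may also assume that $n>1$. Put $C=C_G(D)$, and define $Z,N,F,E$ from $C$ as before. By Proposition \ref{prop:fitting}, it suffices to show that $C$ is nilpotent.

We prove by reverse induction on $k\ge1$ that $C\le\St([x_1,\dots,x_k])$ for \emph{all} maximal tuples. This is clear for $k=\ell$. Let $k<\ell$, use the notation \eqref{eq:setup}, and put $d=[u,\bx]$. Call $c\in C$ \emph{live} if $[u[v,c],\by]\in\DD$ for some $\by\in G^{\ell-k-1}$. In that case the inductive hypothesis applies to both $u$ and $u[v,c]$, so $[v,c]\in Z$. Hence the subgroup $C_0$ generated by the live elements centralises $v$ modulo $Z$. The inductive step will be complete once we show that $C_0=C$.

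By Lemmas \ref{lem:half} and \ref{lem:p}, at least half of the elements of each $O_p(C)$ are live, and all of them are live if $p=2$. Thus $F\le C_0$.

Next we show that $E\le C_0$. Choose an invariant class of involutions for each isomorphism type of simple factor of $E/Z(E)$. The elements whose coordinates all lie in the chosen classes form a $G$-invariant conjugacy class of $E/Z(E)$. Each has a unique lift of order $2$ to $\hat E=E/O_2(Z(E))$. These lifts form a $G$-invariant conjugacy class $J$ of $\hat E$, which generates $\hat E$.

Let $c\in E$ have image in $J$. Then the image of $[v,c]$ lies in $JJ$. Given $a,b\in J$ and $y\in G$, we can choose $e\in E$ with $a^{ye}=a$, and then $[ab,ye]=b\,b^{ye}\in JJ$. So there is $\by\in\bx E$ such that the image of $h=[v,c,\by]$ lies in $JJ$. This image is inverted by an element of $\hat E$, so no non-trivial power of $h$ of odd order lies in $D$. Since $E\le N$, we have $[u[v,c],\by]=dh$, and this element is therefore full. Thus $c$ is live, and $E\le C_0$.

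It follows that $L$ centralises $E$ and $F/Z$. So $U=[C,L]$ lies in $F$, by Lemma \ref{lem:hyper}(iii). Let $Q$ be a Sylow $q$-subgroup of $C$. It remains to show that $Q\le C_0$.

Put $R=[O_{q'}(U),Q]$. This group is normalised by $N_G(Q)$, and $R=[R,Q]\le N$. Also $R'\le[F,L]\le Z$, so $R$ has class at most $2$. As $Q^v\le QU=Q\,O_{q'}(U)$, Sylow's theorem and coprime action allow us to write $v=v_0w$ with $v_0\in N_L(Q)$ and $w\in R$. Now $[Q,v_0]\le O_q(U)$ centralises $R$, and $[R,v_0]\le R\cap Z$ centralises $Q$. By the three subgroups lemma, $v_0$ centralises $R$. Hence
\[
[v,ce]=[v_0,c]\,[w,ce]\qquad(c\in Q,\ e\in R).
\]

By Lemma \ref{lem:hyper}, $u$ normalises $Q$, and we may assume that the entries of $\bx$ do too. By Lemmas \ref{lem:half} and \ref{lem:p}, $Q$ is generated by the elements $c$ for which there is $\by\in\bx Q$ such that $g=[u[v_0,c],\by]\in dQ$ is full. Fix such $c$ and $\by$. The group $R$ centralises $\langle u\rangle^GO_q(C)$. So Lemma \ref{lem:expand}, applied in $N_G(Q)R$, gives
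\[
[u[v,ce],\bz]=gh,\qquad h=[w,ce,\bz]\in R,
\]
for all $e\in R$ and $\bz\in\by R$, and $g$ commutes with $h$.

Regard $\bar R=R/O_2(R)$ as an abelian group by Baer's trick. By coprime action, $\bar R=R_1\oplus C_{\bar R}(Q)$, where $R_1$ is spanned by the elements $x^y-x$ with $x\in\bar R$ and $y\in Q$. The summand $R_1$ is $N_G(Q)$-invariant. For $x\in\bar R$ and $y\in N_G(Q)$ we have
\[
[x,yx^{-1/2}]=x^{-1/2}x^yx^{-1/2}=x^y-x.
\]
So we can choose first $e$, and then the entries of $\bz$ in turn, so that the image of $h$ lies in $R_1$. Then no non-trivial power of $h$ of odd order centralises $Q$, and hence none lies in $D$. Since $g\in dQ$ is full and $h$ is a $q'$-element, $gh$ is full. Thus $ce$ is live. As $e\in F\le C_0$, we get $c\in C_0$. This proves that $C_0=C$ and completes the induction.

Finally, take $k=1$. If $c$ is live, then $x_2$ and $x_2c$ are second entries of maximal tuples. By \eqref{eq:swap}, $C\le\St(x_2)\cap\St(x_2c)$, so $c\in Z$. Therefore $C=C_0=Z$ is nilpotent.
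\end{proof}

\section{Proof of Theorem \ref{thm:example}}

Let $Q$ be a non-trivial elementary abelian $2$-group, finite or infinite, and let $\Omega=Q\sqcup\{\alpha,\beta\}$. Consider the Clifford algebra over $\mathbb Q$ with anticommuting generators $e_\omega$, $\omega\in\Omega$, where $e_\omega^2=1$. For a finite set $S\subseteq\Omega$ let $e_S$ be the product of the corresponding generators in some order. Put
\[
N=\{\pm e_S:|S|\text{ even}\}.
\]
We identify $N/\{\pm1\}$ with the group $V$ of finite subsets of $\Omega$ of even size, under symmetric difference. In $N$ we have $e_S^2=(-1)^{|S|/2}$. Permutations of $\Omega$ induce automorphisms of $N$. Let $Q$ act regularly on $Q$ and fix $\alpha$ and $\beta$, and let $y$ be the transposition $(\alpha\,\beta)$.

\begin{lemma}\label{lem:clifford}
For $q\in Q$, let $N_q$ be the preimage in $N$ of $[V,qy]$. Then $N_1=\langle e_\alpha e_\beta\rangle$ is cyclic of order $4$, while $N_q$ has exponent $2$ for $q\ne1$.
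\end{lemma}
\begin{proof}
The first assertion is clear. If $q\ne1$, all orbits of $qy$ on $\Omega$ have size $2$. For $S\in V$, the set $S\mathbin{\triangle}S^{qy}$ is the union of the orbits meeting $S$ in exactly one point. Their number is even, so $|S\mathbin{\triangle}S^{qy}|$ is divisible by $4$.
\end{proof}

We now add factors of odd order. Their role is to force one entry of every maximal tuple to act like some $qy$. Let $\Lambda=\FF_{19}[t]/(t^{\ell-2})$, and put
\[
B=N^3\times\FF_3\times\FF_7\times\FF_{13}\times\Lambda,\qquad
T=Q\times\langle y\rangle\times\langle a\rangle\times\langle b\rangle\times\langle c\rangle.
\]
Here $a$ and $b$ have order $3$, and the order of $c$ is that of the unit $1+t\in\Lambda$. On $N^3$, let $Q\times\langle y\rangle$ act diagonally, let $a$ permute the coordinates cyclically, and let $b$ and $c$ act trivially. On the four additive groups, let $Q$ act trivially and let the other generators act as the following multipliers:
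\[
\begin{array}{c|cccc}
 &\FF_3&\FF_7&\FF_{13}&\Lambda\\ \hline
y&-1&1&1&1\\
a&1&2&3&1\\
b&1&2&9&7\\
c&1&1&1&1+t
\end{array}
\]
The group $G=B\rtimes T$ is locally finite and has derived length at most $3$.

\begin{proof}[Proof of Theorem \ref{thm:example}]
We have $G'\le B$, and $B$ has exponent $n$. For $g\in B$ and $x\in G$, each of the four additive coordinates of $[g,x]$ is that of $g$ times $\xi-1$, where $\xi$ is the corresponding multiplier of $x$.

First we exhibit a commutator of length $\ell$ and order $n$. Let $g=(e_1e_\alpha,1,1)\in N^3$, where the subscript $1$ is the identity of $Q$, and let $h=(1,1,1,1)\in\FF_3\times\FF_7\times\FF_{13}\times\Lambda$. Take
\[
x_1=gyb,\qquad x_2=ha,\qquad x_3=yb,\qquad x_4=\dots=x_\ell=yac.
\]
The four additive coordinates of $[x_1,x_2,x_3]$ are units. The remaining $\ell-3$ entries each multiply them by $-2,1,2,t$, respectively, so they stay non-zero. The image of $[x_1,x_2,x_3]$ in $V^3$ has two coordinates equal to $\{\alpha,\beta\}$ and one empty coordinate. Commutation with $yac$ preserves this property. So $[x_1,\dots,x_\ell]$ has order $n$.

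Now let $d=[x_1,\dots,x_\ell]$ be any commutator of order $n$. For $j\ge3$ write the image of $x_j$ in $T$ as $q_jy^{\epsilon_j}a^{\mu_j}b^{\nu_j}c^{\kappa_j}$. It must act non-trivially on each of $\FF_3$, $\FF_7$ and $\FF_{13}$. Hence $y^{\epsilon_j}=y$ and $\mu_j\not\equiv\pm\nu_j\pmod3$, so exactly one of $\mu_j,\nu_j$ is divisible by $3$. If $3\mid\nu_j$ for all $j\ge3$, then the $\Lambda$-coordinate of $d$ is a multiple of $t^{\ell-2}=0$. So $3\mid\mu_j$ for some $j\ge3$.

This $x_j$ acts on $V^3$ as $q_jy$. Therefore the $N^3$-component of $[x_1,\dots,x_j]$ lies in the normal subgroup $(N_{q_j})^3$ of $G$, and so does that of $d$. The latter component has order $4$, so $q_j=1$ by Lemma \ref{lem:clifford}. Thus
\[
|\DD|\le|N_1|^3\cdot3\cdot7\cdot13\cdot|\Lambda|=4^3\cdot3\cdot7\cdot13\cdot19^{\ell-2}.
\]

Finally, let $M\le G$ have index at most $i$, let $k\ge2$, and suppose that $|Q|\ge2^{k-1}i$. Then $M\cap Q$ contains a subgroup $Q_1$ with a basis $z_1,\dots,z_{k-1}$. The endomorphism $S\mapsto[S,z_1,\dots,z_{k-1}]$ of $V$ sends $\{q,\alpha\}$ to the coset $qQ_1$, so it has rank at least $|Q:Q_1|$. The intersection of $M$ with the first copy of $N$ has an image of index at most $i$ in $V$. Consequently
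\[
|\gamma_k(M)|\ge2^{|Q|/2^{k-1}}/i
\]
if $Q$ is finite, and $\gamma_k(M)$ is infinite if $Q$ is infinite. An infinite $Q$ gives (i), and large finite groups $Q$ give (ii).
\end{proof}

We end by noting that $r$ cannot be omitted from Corollary \ref{cor:fg} for $\ell\ge3$, even when $n$ is odd. Let a Klein four-group act on $A=C_5\times C_7\times C_3^{\,j}$ so that each of the three factors is centralised by one involution and inverted by the other two, with a different centralising involution for each factor. In the semidirect product, every commutator of length $\ell$ has order dividing $15$, $21$ or $35$, and exactly $24$ of them have order $35$. However, the $\ell$-th term of the lower central series is $A$, whose order grows with $j$.

\end{document}
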